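# A short proof of the spectral curve theorem for a vector potential problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh and Bertola proved that the shifted resolvents of a vector equilibrium problem of Nikishin type, with $R$ measures and real analytic potentials, are the roots of a polynomial of degree $R+1$ with analytic coefficients. We prove this without first establishing any smoothness of the measures. Varying a single measure shows that a product of two adjacent linear factors has no cut on its support. Grouping the factors into adjacent pairs, in the two possible ways, then removes all the cuts.

The regularity of the densities and the finiteness of the number of intervals follow afterwards. We also give a short proof of the underlying existence theorem, for general conductors and interaction matrices.

## 1 Introduction

This note concerns a vector potential problem of the kind that governs the zeros of multiple orthogonal polynomials for Nikishin systems [1, 2]. With external fields, it arises in the large size limit of the Cauchy two-matrix model and of the corresponding chain of matrices [3].

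Balogh and Bertola proved two theorems about it. The first [4, Thm. 3.2] gives a unique minimizer with compact supports. The second [4, Thm. 5.1], their main result, says that certain combinations $Z_0,\dots,Z_R$ of the resolvents and the potentials solve an equation

$$z^{R+1}+C_2(x)z^{R-1}+\dots+C_{R+1}(x)=0 \tag{1.1}$$

whose coefficients are analytic across the supports. Their proof starts from the theorem of Deift, Kriecherbauer and McLaughlin [5] that equilibrium densities are Hölder continuous. This provides boundary values for the $Z_k$. They then compute the jumps, check that these cancel in the power sums, and apply Morera's theorem. We prove both theorems, and none of these steps is needed.

In Sections 2 and 3 we treat the general problem by applying Frostman's classical argument (see [6, Ch. I]) directly to the nonnegative kernels of [4]. A single inequality gives both compactness and separation of the supports, with no tightness lemma and no reduction to the scalar weighted theory. Existence and uniqueness for overlapping conductors are also proved in [7, 8], under other growth conditions. We take the use of the Riemann sphere from [8].

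In Section 4 we pass to the Nikishin interaction on half-lines, and in Section 5 we prove (1.1). The whole proof of (1.1) consists of one differentiation under the integral sign and one product of two linear factors. Section 6 works out an example.

### 1.1 Connection to loop equations

The variation in Proposition 5.1 is the classical Schiffer variation, and its outcome is the planar loop equation of the one-matrix model. It is used in this form for scalar critical measures by Martínez-Finkelshtein and Rakhmanov [9] and by Kuijlaars and Silva [10]. The resulting square root formula for a scalar density is in [5].

The closest work on vector problems is that of Martínez-Finkelshtein and Silva [11]. They obtain a cubic equation by variations, for critical measures in the plane with polynomial fields and an interaction matrix of rank two. In the matrix model literature the higher coefficients of (1.1) come from higher loop equations: a cubic one for the Cauchy two-matrix model [12], and a family of them for quiver models [13].

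Here the scalar equation suffices for every $R$, because we factor the polynomial instead of computing its coefficients. The pairing of adjacent sheets already underlies the cancellation of jumps in [4]. It also parallels the familiar check, on two adjacent factors, that the Miura transformation of [14] commutes with screening charges. What we add is the exact formula (5.6) for a pair and its use in the two factorizations (5.7).

## 2 The vector potential problem

Fix a real symmetric positive definite matrix $A=(a_{jk})_{j,k=1}^R$, closed sets $\Sigma_j\subset\mathbb C$, and potentials $V_j:\Sigma_j\to[0,\infty]$. On $\Sigma_j\times\Sigma_k$ put

$$H_{jk}(s,t):=\frac{V_j(s)+V_k(t)}{R}+a_{jk}\ln\frac1{|s-t|}.$$

We agree that $0\cdot\infty=0$, and that $H_{jk}=\infty$ whenever one of the two potentials is infinite.

**Definition 2.1.** The potentials are **admissible** if, for all $j,k$:

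- **[A1]** $V_j$ is lower semicontinuous;
- **[A2]** $\{V_j<\infty\}$ has positive logarithmic capacity;
- **[A3]** $H_{jk}(s,t)\ge0$ for $s\neq t$;
- **[A4]** $H_{jk}(s,t)\ge\frac{1-c}{R}\,(V_j(s)+V_k(t))-b$ for $s\ne t$, with constants $0\le c<1$ and $b>0$;
- **[A5]** $V_j=\infty$ on $\Sigma_j\cap\Sigma_k$ whenever $a_{jk}<0$.

**Remark 2.1.** Conditions [A1]–[A4] and the normalization $V_j\geq 0$ are those of [4, Def. 2.1]. The fifth condition there requires $V_j$ to grow at least logarithmically on approach to $\Sigma_k$, so it implies ours. By [A5] and our conventions, [A3] and [A4] also hold for $s=t$.

**Definition 2.2.** The **weighted energy** of a vector $\vec\mu$ of probability measures $\mu_j$ on $\Sigma_j$ is

$$I(\vec\mu):=\sum_{j,k}\iint H_{jk}(s,t)\,d\mu_j(s)\,d\mu_k(t)\in[0,\infty].$$

For compactly supported measures we write $\langle\mu,\nu\rangle=\iint\ln\frac1{|s-t|}\,d\mu(s)\,d\nu(t)$, and say that $\mu$ has finite energy if $\langle\mu,\mu\rangle<\infty$. A Borel set has positive capacity exactly when some compact subset carries a nonzero measure of finite energy. *Quasi-everywhere* means outside a set of capacity zero.

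We quote one fact from potential theory, which is used only in Section 3.

**Lemma 2.1** (see [6, Lemma I.1.8] and [8, Sect. 3.1]). *Let $\mu,\nu$ be finite positive measures with compact support and finite energy. Then $\langle\mu,\nu\rangle$ is finite. If their masses are equal, then $\langle\mu-\nu,\mu-\nu\rangle\ge0$, with equality only for $\mu=\nu$.*

## 3 Existence and uniqueness of the minimizer

**Theorem 3.1** (cf. [4, Thm. 3.2]). *For admissible potentials the following hold.*

1. *The infimum of $I$ is finite and is attained at exactly one $\vec\mu$.*
2. *Each $\mu_j$ has finite energy and compact support $S_j$, and $S_j\cap\Sigma_k=\emptyset$ if $a_{jk}<0$. Both $V_j$ and*
$$U_j(s):=\sum_k a_{jk}\int\ln\frac1{|s-t|}\,d\mu_k(t)$$
*are bounded on $S_j$.*
3. *There are constants $\gamma_j$ such that $U_j+V_j\ge\gamma_j$ quasi-everywhere on $\Sigma_j$. Equality holds quasi-everywhere and $\mu_j$-almost everywhere on $S_j$.*

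**Remark 3.1.** The exceptional set for the inequality is not mentioned in [4], but it must be allowed. Take $R=1$, $A=(1)$ and a constant potential on the unit circle together with the point $2$. Then $U_1=0$ on the circle and $U_1(2)=-\ln2$.

**Proof.** *Existence.* The sets $K_j(M)=\{V_j\le M\}$ are closed by [A1] and bounded by [A3] with $j=k$. The kernel $H_{jk}$ is lower semicontinuous on $K_j(M)\times K_k(M)$, since by [A5] the two factors are disjoint when $a_{jk}<0$. By [A4], every sublevel set of $H_{jk}$ lies in such a product, and is therefore compact.

Extended by $+\infty$, the kernels are thus nonnegative and lower semicontinuous on the square of the Riemann sphere. Hence $I$ is weakly lower semicontinuous on the compact space of $R$-tuples of probability measures on the sphere, and it attains its minimum.

For large $M$, each $K_j(M)$ carries a probability measure of finite energy, by [A2]. Lemma 2.1 shows that $I$ is finite on this tuple. So the minimum is finite, and the components of any minimizer $\vec\mu$ are carried by the sets $\Sigma_j$.

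*Statements 2 and 3.* For any minimizer put

$$\Phi_j(s):=\sum_k\int H_{jk}(s,t)\,d\mu_k(t),\qquad \lambda_j:=\int\Phi_j\,d\mu_j<\infty .$$

The function $\Phi_j\ge0$ is lower semicontinuous by Fatou's lemma, and [A4] gives

$$(1-c)V_j\le\Phi_j+Rb. \tag{3.1}$$

For $\lambda<\lambda_j$, the set $K=\{\Phi_j\le\lambda\}$ is therefore compact, and $V_j$ is bounded on it. Suppose that $K$ carries a probability measure $\nu$ of finite energy. Replacing $\mu_j$ by $(1-\varepsilon)\mu_j+\varepsilon\nu$ turns $I$ into a quadratic polynomial in $\varepsilon$ with finite coefficients. Its derivative at $0$ is $2\left(\int\Phi_j\,d\nu-\lambda_j\right)<0$, which contradicts minimality.

So $K$ has capacity zero. Also $\mu_j(K)=0$, because the restriction of $\mu_j$ to any compact set has finite energy, by $a_{jj}\ln\frac1{|s-t|}\le H_{jj}(s,t)$.

Letting $\lambda\uparrow\lambda_j$, we get $\Phi_j\ge\lambda_j$ quasi-everywhere and $\mu_j$-almost everywhere. Since $\lambda_j$ is the mean of $\Phi_j$, equality holds $\mu_j$-almost everywhere. By lower semicontinuity, $\Phi_j\le\lambda_j$ on all of $S_j$.

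Now (3.1) bounds $V_j$ on $S_j$. Hence $S_j$ is compact, $\mu_j$ has finite energy, and by [A5] $S_j$ misses $\Sigma_k$ when $a_{jk}<0$. The rest of statements 2 and 3 follows from

$$\Phi_j=U_j+V_j+\frac1R\sum_k\int V_k\,d\mu_k .$$

*Uniqueness.* Let $\vec\mu$ and $\vec\nu$ be minimizers, so that both satisfy statement 2. With $\vec\tau=A^{1/2}(\vec\mu-\vec\nu)$ we have

$$0\ge I(\vec\mu)+I(\vec\nu)-2I\Big(\frac{\vec\mu+\vec\nu}2\Big)=\frac12\sum_j\langle\tau_j,\tau_j\rangle .$$

Each $\tau_j$ has total mass zero, so Lemma 2.1 gives $\vec\tau=0$. **Q.E.D.**

## 4 The Nikishin case

From now on

$$\Sigma_j=(-1)^{j-1}[0,\infty),\qquad a_{jj}=2q_j^2,\qquad a_{j,j+1}=a_{j+1,j}=-q_jq_{j+1},$$

where $q_j>0$, the other entries of $A$ vanish, and the potentials are admissible. We take $R\ge2$; the scalar case is covered in Remark 5.3.

By Theorem 3.1, $S_j$ is a compact subset of the open half-line $\Sigma_j^o=\Sigma_j\setminus\{0\}$. In particular the compact sets

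$$S_{\rm odd}:=\bigcup_{j\text{ odd}}S_j\subset(0,\infty),\qquad S_{\rm even}:=\bigcup_{j\text{ even}}S_j\subset(-\infty,0) \tag{4.1}$$

are disjoint.

We rename $q_j\mu_j$ as $\mu_j$ and $V_j/q_j$ as $V_j$, and set $\mu_j=0$ for $j\notin\{1,\dots,R\}$. Then $A$ has diagonal entries $2$ and adjacent entries $-1$, and

$$\tfrac12 I(\vec\mu)=\sum_{j=1}^R\Big(\langle\mu_j,\mu_j\rangle-\langle\mu_j,\mu_{j+1}\rangle+\int V_j\,d\mu_j\Big).$$

Freezing the other components, we see that $\mu_j$ minimizes

$$\langle\nu,\nu\rangle+\int G_j\,d\nu,\qquad G_j(t):=V_j(t)+\int\ln|t-s|\,d(\mu_{j-1}+\mu_{j+1})(s), \tag{4.2}$$

among positive measures $\nu$ of mass $q_j$ with compact support in $\Sigma_j^o$.

## 5 Spectral curve

We impose the analyticity hypothesis of [4].

**Assumption.** *Each $V_j$ is real analytic on $\Sigma_j^o$. Its derivative extends to a meromorphic function $V_j'$, real on the real axis, in a complex neighborhood $D$ of $\mathbb R$.*

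Let $\Omega$ be the common domain of analyticity, that is, $D$ without the poles of $V_1',\dots,V_R'$. For a compact set $S\subset\mathbb R$, we say that a function has **no cut outside $S$** if it extends meromorphically to $D\setminus S$, with no poles in $\Omega$ and with real values on the real axis. Sums and products preserve this property.

**Definition 5.1.** The **resolvents** and the **effective forces** are

$$W_j(x):=\int\frac{d\mu_j(t)}{x-t},\qquad F_j:=V_j'+W_{j-1}+W_{j+1}.$$

Let $u_0,\dots,u_R$ be the linear combinations of the $V_j'$ determined by

$$u_{j-1}-u_j=V_j',\qquad u_0+\dots+u_R=0. \tag{5.1}$$

The **shifted resolvents** are

$$Z_k:=u_k+W_k-W_{k+1},\qquad k=0,\dots,R. \tag{5.2}$$

Note that $F_j$ is holomorphic near $\Sigma_j^o$, and equals $G_j'$ on it.

**Remark 5.1.** These are the functions $Z_k=(-1)^k(Y_k+Y_{k+1})$ of [4], where $Y_0=Y_{R+1}=0$ and $Y_j=(-1)^j\big(W_j-(A^{-1}\vec V')_j\big)$. The definition of $Y_j$ in the arXiv version of [4] has a plus sign before $A^{-1}\vec V'$. This is a misprint: the jump relations and the example given there both require the minus sign.

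**Proposition 5.1.** *For $1\le j\le R$, the function $P_j:=W_j(F_j-W_j)$ has no cut outside $S_{j-1}\cup S_{j+1}$. It is given by*

$$P_j(x)=\int\frac{F_j(x)-F_j(t)}{x-t}\,d\mu_j(t). \tag{5.3}$$

**Proof.** Let $h$ be real and smooth near $S_j$. For small $|\varepsilon|$, the image of $\mu_j$ under $t\mapsto t+\varepsilon h(t)$ is a competitor in (4.2). It changes that functional by

$$-\iint\ln\Big(1+\varepsilon\,\frac{h(s)-h(t)}{s-t}\Big)d\mu_j(s)\,d\mu_j(t)+\int\big(G_j(t+\varepsilon h(t))-G_j(t)\big)\,d\mu_j(t).$$

The difference quotient is bounded on $S_j\times S_j$, so we may differentiate under the integral signs. By minimality the derivative at $\varepsilon=0$ vanishes:

$$\iint\frac{h(s)-h(t)}{s-t}\,d\mu_j(s)\,d\mu_j(t)=\int F_j\,h\,d\mu_j. \tag{5.4}$$

By linearity this also holds for complex $h$. Take $h(t)=1/(x-t)$ with $x\notin S_j$. Its difference quotient is $h(s)h(t)$, so

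$$W_j(x)^2=\int\frac{F_j(t)}{x-t}\,d\mu_j(t).$$

Subtracting this from $F_j(x)W_j(x)$ gives (5.3). The singularity of the integrand at $x=t$ is removable, so $P_j$ is holomorphic, and real on the real axis, wherever $F_j$ is. At a pole of $V_j'$ it has at most a pole. **Q.E.D.**

**Theorem 5.1** (cf. [4, Thm. 5.1]). *We have*

$$E(z,x):=\prod_{k=0}^R\big(z-Z_k(x)\big)=z^{R+1}+C_2(x)z^{R-1}+\dots+C_{R+1}(x), \tag{5.5}$$

*where the coefficients extend holomorphically to all of $\Omega$, are real on $\Omega\cap\mathbb R$, and are meromorphic in $D$. The same is therefore true of every real symmetric polynomial in $Z_0,\dots,Z_R$.*

**Proof.** The term in $z^R$ is absent because $\sum_k Z_k=0$. For $1\le j\le R$ put $Q_j:=(z-Z_{j-1})(z-Z_j)$. By (5.1) and (5.2),

$$Z_{j-1}=\alpha_j-W_j,\qquad Z_j=\beta_j+W_j,\qquad \alpha_j-\beta_j=F_j,$$

where $\alpha_j=u_{j-1}+W_{j-1}$ and $\beta_j=u_j-W_{j+1}$. Multiplying out,

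$$Q_j=(z-\alpha_j)(z-\beta_j)+P_j. \tag{5.6}$$

By Proposition 5.1, the coefficients of $Q_j$ have no cut outside $S_{j-1}\cup S_{j+1}$. By (5.2), this also holds for the end factors $Q_0:=z-Z_0$ and $Q_{R+1}:=z-Z_R$. Now

$$E=Q_1Q_3Q_5\cdots=Q_0Q_2Q_4\cdots, \tag{5.7}$$

with indices up to $R+1$. The first product has no cut outside $S_{\rm even}$, and the second has none outside $S_{\rm odd}$. These two sets are disjoint by (4.1), so $E$ has no cut at all. **Q.E.D.**

**Corollary 5.1** (cf. [4, Cor. 5.1]). *Let $\Delta_j:=F_j^2-4P_j$. On $\Sigma_j^o$, the measure $\mu_j$ has the density*

$$\rho_j=\frac1{2\pi}\sqrt{\max(-\Delta_j,0)},$$

*which is Hölder continuous of order $\frac12$. Its support is a finite union of compact intervals, disjoint from $S_{j\pm1}$.*

**Proof.** We have $(2W_j-F_j)^2=\Delta_j$, where $F_j$ and $\Delta_j$ are holomorphic near $\Sigma_j^o$ and real on it. Apply the identity $2(\operatorname{Im}w)^2=|w^2|-\operatorname{Re}(w^2)$ to $w=2W_j-F_j$. Since $\operatorname{Im}W_j<0$ in the upper half-plane, we get

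$$-\tfrac1\pi\operatorname{Im}W_j(t+i\varepsilon)\longrightarrow\rho_j(t)\qquad(\varepsilon\downarrow0),$$

locally uniformly on $\Sigma_j^o$. The left side is the Poisson integral of $\mu_j$, which tends weakly to $\mu_j$. This proves the formula.

Hence $S_j$ is the closure of $\{t\in\Sigma_j^o:\Delta_j(t)<0\}$. As $\mu_j\neq0$, the analytic function $\Delta_j$ does not vanish identically, so it has finitely many zeros in the convex hull of $S_j$. Thus there are finitely many intervals. Finally, $\rho_j$ is the square root of a Lipschitz function, and the disjointness is (4.1). **Q.E.D.**

**Remark 5.2.** The gluing of the sheets is now a consequence as well. On $S_j$, the sum $Z_{j-1}+Z_j=\alpha_j+\beta_j$ has no jump, while $Z_j-Z_{j-1}=2W_j-F_j$ has boundary values $\mp2\pi i\rho_j$. So $Z_{j-1}$ and $Z_j$ are exchanged across $S_j$. Moreover, bounded densities have continuous logarithmic potentials, so in this setting Theorem 3.1(3) holds with no exceptional sets.

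**Remark 5.3.** For $R=1$, condition [A5] is empty. If $0\notin S_1$, the proofs above are unchanged.

If $0\in S_1$, then $0$ is an accumulation point of $S_1$, since $\mu_1$ has no atoms. As $V_1$ is bounded on $S_1$, its derivative has no pole at $0$. The proof of (5.4) then applies to every $h$ with $h(0)=0$. The choice $h(t)=t/(x-t)$, as in [12], adds the term $x^{-1}\int V_1'\,d\mu_1$ to (5.3). Theorem 5.1 therefore holds apart from a possible simple pole at this hard edge. The pole does occur for $V_1(x)=x+\text{const}$.

## 6 An explicit example

We recover the curve of [4, Sect. 6] without a uniformization. Let $R=2$, $q_1=q_2=1$ and $V_1(x)=V_2(-x)=x-a\ln x+\text{const}$, with $a>1$. For a large enough constant these potentials are admissible with $c=1/a$. This follows from $s+t\ge\sqrt{st}$ and $|s-t|\le(1+s)(1+t)$ for $s,t>0$. Here

$$Z_0=\frac13-\frac ax-W_1,\qquad Z_1=-\frac23+W_1-W_2,\qquad Z_2=\frac13+\frac ax+W_2 .$$

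Uniqueness gives $W_2(x)=-W_1(-x)$, so $E$ is even in $x$. It is holomorphic for $x\ne0$ by Theorem 5.1, has at most a double pole at $0$, and is bounded at infinity. Therefore

$$E(z,x)=\Big(z-\frac13\Big)^2\Big(z+\frac23\Big)+\frac{L(z)}{x^2}$$

for some polynomial $L$. Letting $x\to0$ gives $L(z)=-a^2(z-Z_1(0))$. Letting $x\to\infty$ at $z=\frac13$ gives $L(\frac13)=-(a+1)^2$. The curve is thus

$$x^2\Big(z-\frac13\Big)^2\Big(z+\frac23\Big)=a^2\Big(z-\frac13\Big)+(a+1)^2 .$$

This is the curve of [4] at the value $2a+1$ found there for the free constant.

## 7 Concluding remarks

The proof of Theorem 5.1 uses two properties of the measures: the stationarity relation (5.4), and the fact that their supports are compact subsets of alternating open half-lines. Admissibility and minimality serve only to supply these. In particular, supports of the same parity may overlap in any way.

Theorem 3.1 does not cover potentials that stay bounded at a contact point, a case raised in [4, Sect. 7]. Existence and uniqueness are known there from [7, 8], but the supports may then touch, and we do not study the behavior at such a point.

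## References

[1] E. M. Nikishin. Simultaneous Padé approximants. *Mat. Sb.* 113(155) (1980), 499–519.

[2] A. A. Gonchar and E. A. Rakhmanov. On the convergence of simultaneous Padé approximants for systems of functions of Markov type. *Trudy Mat. Inst. Steklov.* 157 (1981), 31–48.

[3] M. Bertola, M. Gekhtman and J. Szmigielski. The Cauchy two-matrix model. arXiv:0804.0873.

[4] F. Balogh and M. Bertola. Regularity of a vector potential problem and its spectral curve. *J. Approx. Theory* 161 (2009), 353–370. Statement numbers refer to arXiv:0804.4700.

[5] P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin. New results on the equilibrium measure for logarithmic potentials in the presence of an external field. *J. Approx. Theory* 95 (1998), 388–475.

[6] E. B. Saff and V. Totik. *Logarithmic Potentials with External Fields.* Springer, Berlin, 1997.

[7] B. Beckermann, V. Kalyagin, A. C. Matos and F. Wielonsky. Equilibrium problems for vector potentials with semidefinite interaction matrices and constrained masses. arXiv:1105.3088.

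[8] A. Hardy and A. B. J. Kuijlaars. Weakly admissible vector equilibrium problems. arXiv:1110.6800.

[9] A. Martínez-Finkelshtein and E. A. Rakhmanov. Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials. arXiv:0902.0193.

[10] A. B. J. Kuijlaars and G. L. F. Silva. S-curves in polynomial external fields. arXiv:1311.7026.

[11] A. Martínez-Finkelshtein and G. L. F. Silva. Critical measures for vector energy: global structure of trajectories of quadratic differentials. *Adv. Math.* 302 (2016); arXiv:1509.06704.

[12] M. Bertola and A. Prats Ferrer. Topological expansion for the Cauchy two-matrix-model. arXiv:0903.2512.

[13] S. Chiantese, A. Klemm and I. Runkel. Higher order loop equations for $A_r$ and $D_r$ quiver matrix models. arXiv:hep-th/0311258.

[14] V. A. Fateev and S. L. Lukyanov. The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry. *Internat. J. Modern Phys. A* 3 (1988), 507–520.
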